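# Finiteness of R-equivalence and of rationally trivial torsors over residue fields of type (F)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a reductive group has finitely many R-equivalence classes over a perfect field of type (F), and over a complete discretely valued field with such a residue field. Over a semilocal Dedekind ring with such residue fields, we deduce that weak approximation holds up to finite index, and that every smooth affine model has finitely many rationally trivial torsors. Anisotropic factors of type $E_8$ require an extra condition on the field, which we verify in the usual examples.

**Keywords:** reductive groups, R-equivalence, weak approximation, Bruhat–Tits theory, torsors, integral models, fields of type (F).

## Introduction

This article starts from Zidani's study [Z] of torsors under Bruhat–Tits group schemes. Let $R$ be a semilocal Dedekind domain with fraction field $K$. Write $\widehat R=\prod\widehat R_{\mathfrak m}$ and $\widehat K=\prod\widehat K_{\mathfrak m}$ for the products of the completions. Let $\mathcal G$ be a smooth affine $R$-group scheme with reductive generic fibre $G$.

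The map
$$H^1(R,\mathcal G)\longrightarrow H^1(K,G)\tag{$*$}$$
is injective when $\mathcal G$ is reductive, by Nisnevich and Guo, and in several other cases treated in [Z]. It is not injective in general, even for stabilizers of facets [BT, 5.2.13]. Patching reduces its study to the complete case and to the position of $\overline{G(K)}$ in $G(\widehat K)$. It is not known whether this closure is always a normal subgroup [Z, Remarque 2.9].

Recall that a perfect field is **of type (F)** if it has finitely many extensions of each degree. Examples are algebraically closed, finite, real closed and $p$-adic fields, and iterated Laurent series fields over those of characteristic $0$. We call these examples the **standard fields**. Borel and Serre proved that the Galois cohomology of a linear group over a field of type (F) is finite. This suggests the following question.

**Question 0.1.** *If the residue fields of $R$ are of type (F), does $\overline{G(K)}$ have finite index in $G(\widehat K)$? Are the fibres of $(*)$ finite for every model $\mathcal G$?*

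This is tied to the finiteness problem for the group $G(k)/\mathrm R$ of R-equivalence classes. Finiteness is known over local fields (Voskresenskii [V]), for tori over finitely generated fields (Colliot-Thélène and Sansuc [CS]), and over number fields (Gille [G]). It is also known over certain two-dimensional fields (Colliot-Thélène, Gille and Parimala [CGP]). Over fields of type (F), simply connected groups can have nontrivial classes, as Platonov's examples of nonzero $SK_1$ over $\mathbb Q_p((x))((y))$ show.

**Definition 0.2.** A field $k$ satisfies **(N)** if, for every finite separable extension $l/k$ and any two distinct cyclic extensions $L_1,L_2$ of $l$ of degree $5$,
$$N_{L_1/l}(L_1^\times)\cap N_{L_2/l}(L_2^\times)=l^{\times5}\,N_{L_1L_2/l}\big((L_1L_2)^\times\big).$$
A reductive $k$-group is **admissible** if it has no anisotropic factor of type $E_8$, or if $k$ satisfies (N).

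Standard fields satisfy (N), and so do complete discretely valued fields with standard residue field (Lemma 2.6).

**Theorem 0.3.** *Let $k$ be a field of type (F), or a complete discretely valued field whose residue field is of type (F). Then $G(k)/\mathrm R$ is finite for every admissible reductive $k$-group $G$.*

**Theorem 0.4.** *Assume that the residue fields of $R$ are of type (F), and that $G$ is admissible over each $\widehat K_{\mathfrak m}$.*

1. *The closure $\overline{G(K)}$ has finite index in $G(\widehat K)$.*
2. *The kernel of $(*)$ is finite for every smooth affine model $\mathcal G$ of $G$.*
3. *If $G$ has no factor of type $E_8$, or if the residue fields are standard, all the fibres of $(*)$ are finite.*

There is no assumption on the characteristic or on ramification. For standard residue fields, Question 0.1 thus has a positive answer for all reductive groups.

These results fall short in two respects. We do not settle the normality of $\overline{G(K)}$, nor the related problem of the commutativity of $G(k)/\mathrm R$. We also do not remove condition (N) for anisotropic groups of type $E_8$.

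The method is to show that a suitable quotient of $G(k)$ is solvable and has finitely many conjugacy classes. Some ingredients have close precedents:

- For simply connected classical groups, the commutativity of $G(k)/\mathrm R$ is known; see Chernousov and Merkurjev [CM].
- Sums over roots and weights are a classical way of bounding the cohomology of maximal tori; see Serre [S2, §2].
- The approximation of maximal tori goes back to Harder and is used in [Z, §2].
- The preprint [A] proves weak approximation for all R-trivial elements of a simply connected group. We need only a smaller set of elements, which we approximate directly.

The plan is as follows.

1. The first part defines the quotient and relates it to weak approximation.
2. The second part proves that it is solvable.
3. The third part counts its conjugacy classes, using Bruhat–Tits theory in the valued case, and proves the theorems.

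## Notations and conventions

Reductive groups are connected, and fields of type (F) are perfect. Cohomology is étale cohomology. In §§1 and 2, $k$ is an infinite field.

For a reductive $k$-group $G$, let $G^{\rm ad}$ be the adjoint group and $\rho:G^{\rm sc}\to G$ the simply connected cover of the derived group. We have $G^{\rm sc}=\prod_i\mathrm{Res}_{k_i/k}(G_i)$, with $k_i/k$ finite separable and $G_i$ absolutely almost simple. The $G_i$ are the **factors** of $G$. The commutator defines a morphism of varieties $c:G^{\rm ad}\times G^{\rm ad}\to G$, which factors through $\rho$.

We write $\mathrm RG(k)$ for the normal subgroup of elements R-equivalent to $1$. It equals $G(k)$ when $G$ is $k$-rational.

Let $T$ be a torus. For $l/k$ finite separable, the norm sends $\mathrm RT(l)$ into $\mathrm RT(k)$. There is an exact sequence of tori $1\to S\to E\to T\to1$ with $E$ quasi-trivial. Hence $\mathrm RT(k)$ is Zariski dense in $T$, and
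$$|T(k)/\mathrm R|\le |H^1(k,S)|.\tag{1}$$

We use the theorems of Borel and Serre [S1, III.4.3–4.4] in the following form. Let $H$ be a linear algebraic group over a field $\kappa$ of type (F). Then $H^1(\kappa,H)$ is finite, and $H(\kappa)$ has finitely many orbits on the $\kappa$-points of any homogeneous space. In particular, it has finitely many orbits on the maximal $\kappa$-tori of $H$.

## 1. Splitting the problem, and approximation

**Lemma 1.1.** *A solvable group $\Gamma$ with finitely many conjugacy classes is finite.*

*Proof.* The abelianization has finitely many conjugacy classes, so it is finite. Each $\Gamma$-class contained in the derived subgroup $\Gamma'$ is a union of at most $[\Gamma:\Gamma']$ classes of $\Gamma'$. Thus $\Gamma'$ has finitely many conjugacy classes. We conclude by induction on the derived length. ∎

**Definition 1.2.** Let $G$ be a reductive $k$-group. Let $G(k)^\flat$ be the subgroup generated by the groups $\mathrm RT(k)$, for all $k$-tori $T\subset G$. Let $\Delta(k,G)$ be the subgroup generated by $G(k)^\flat$ and by the elements $c(x,y)$ with $x,y\in G^{\rm ad}(k)^\flat$. Both subgroups are normal in $G(k)$. We put
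$$\Gamma(k,G)=G(k)/\Delta(k,G).$$

The subgroup $G(k)^\flat$ is functorial in $G$. Since $c$ is a morphism and $c(1,1)=1$, we have $\Delta(k,G)\subset \mathrm RG(k)$. Thus $G(k)/\mathrm R$ is a quotient of $\Gamma(k,G)$.

**Lemma 1.3.** *The subgroup $G(k)^\flat$ is Zariski dense in $G$. Each of its cosets meets a maximal $k$-torus.*

*Proof.* Its closure contains every maximal $k$-torus, hence every regular semisimple $k$-point. These points are dense, because $G$ is unirational [B, 18.2]. Each coset is therefore dense and contains a regular semisimple element. The connected centralizer of that element is a maximal $k$-torus containing it. ∎

**Lemma 1.4.** *Let $\lambda:\mathbb G_m\to G$ be a cocharacter over $k$, and let $M$ be its centralizer. Then $G(k)=G(k)^\flat M(k)$.*

*Proof.* Let $U$ and $U^-$ be the unipotent radicals of the opposite parabolic subgroups defined by $\lambda$. Filter $U$ by the subgroups $U_i$ of $\lambda$-weights at least $i\ge 1$. Each $U_i/U_{i+1}$ is a vector group on which $\lambda(a)$ acts by $a^i$.

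Choose $a\in k^\times$ with $a^i\ne1$ for all the weights $i$ of $U$. Modulo $U_{i+1}(k)$, every element of $U_i(k)$ has the form $[\lambda(a),u]$ with $u\in U_i(k)$. The element $\lambda(a)$ lies in the normal subgroup $G(k)^\flat$, so descending induction gives $U(k)\subset G(k)^\flat$. The same holds for $U^-$.

By Lemma 1.3, each coset of $G(k)^\flat$ meets the open cell $U^-MU$. The result follows. ∎

**Proposition 1.5.** *Let $G$ be a reductive $K$-group. The closure of $G(K)$ in $G(\widehat K)$ contains $\prod_{\mathfrak m}\Delta(\widehat K_{\mathfrak m},G)$.*

*Proof.* Fix $\mathfrak m$, put $F=\widehat K_{\mathfrak m}$, and regard $G(F)$ as a factor of $G(\widehat K)$. Let $T$ be a maximal torus of $G_F$, and let $t\in \mathrm RT(F)$.

The variety of maximal tori of $G$ is smooth and $K$-rational [SGA3, XIV 6.1], so its $K$-points are dense in its $F$-points. The orbit map $g\mapsto gTg^{-1}$ is smooth, hence open on $F$-points. So there are elements $g\in G(F)$, arbitrarily close to $1$, such that $gTg^{-1}=T'_F$ for a maximal $K$-torus $T'$.

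By [Z, Lemme 2.4], the closure of $T'(K)$ contains $\prod_{\mathfrak n}\mathrm RT'(\widehat K_{\mathfrak n})$. Hence $gtg^{-1}\in\overline{G(K)}$. Letting $g$ tend to $1$ gives $t\in\overline{G(K)}$. Therefore $G(F)^\flat\subset\overline{G(K)}$.

The same argument applies to $G^{\rm ad}$. Since $c$ is continuous, $c(x,y)\in\overline{G(K)}$ for all $x,y\in G^{\rm ad}(F)^\flat$. ∎

It remains to prove that $\Gamma(k,G)$ is solvable and has finitely many conjugacy classes.

## 2. Techniques on maximal tori

Call a torus **monomial** if its cocharacter lattice has a basis that the Galois group permutes up to sign.

**Lemma 2.1.** *If a homomorphism of tori $\varphi:T\to T'$ factors through a monomial torus, then $\varphi(T(k))\subset \mathrm RT'(k)$.*

*Proof.* A monomial torus is a product of Weil restrictions of one-dimensional tori. It is therefore $k$-rational. ∎

In Lemmas 2.2 to 2.4, $G$ is simply connected and absolutely almost simple, and $T$ is a maximal $k$-torus. Its cocharacter lattice is the coroot lattice $Q$. The Galois group acts on $Q$ through automorphisms of the root system.

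**Lemma 2.2.** *If $G$ has type $A_n$, $B_n$ or $C_n$, or type $D_n$ with $n\ge5$, then $\Gamma(k,G)$ is abelian.*

*Proof.* Let $P$ be the coweight lattice. In the usual coordinates, the inclusion $Q\to P$ factors through a lattice $\mathbb Z^m$ on which the automorphisms of the root system act by signed permutations. In types $B$, $C$ and $D$ this is $Q\subset\mathbb Z^n\subset P$. In type $A_n$ it is
$$Q\subset\mathbb Z^{n+1}\longrightarrow\mathbb Z^{n+1}/\mathbb Z(1,\dots,1)=P.$$

By Lemma 2.1, $T(k)$ maps into $G^{\rm ad}(k)^\flat$ for every maximal torus $T$. By Lemma 1.3, any two classes in $\Gamma(k,G)$ have representatives lying in maximal tori. The commutator of these representatives belongs to $\Delta(k,G)$ by definition. ∎

**Lemma 2.3.** *Let $t\in T(k)$. In types $G_2$, $D_4$, $F_4$, $E_6$ and $E_7$, we have $t^6\in \mathrm RT(k)$. In type $E_8$, we have $t^{30}\in \mathrm RT(k)$.*

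*Proof.* Normalize the invariant scalar product so that short coroots have squared length $2$. Let $Q^*$ be the dual lattice and $r$ the rank. Let $\Omega$ be the set of vectors of $Q^*$ of a given squared length $s$, or the set of short coroots with $s=2$. Choose $d\ge 1$ with $d\Omega\subset Q$.

The Galois module
$$M_\Omega=\mathbb Z[\Omega]/\langle[\omega]+[-\omega]\rangle$$
defines a monomial torus. Consider the equivariant maps
$$Q\to M_\Omega,\quad x\mapsto\sum_{\omega\in\Omega/\pm1}(\omega,x)[\omega],\qquad\qquad M_\Omega\to Q,\quad[\omega]\mapsto d\omega.$$
Their composite commutes with the Weyl group, so it is a scalar $e$. Taking traces gives $e=ds|\Omega|/(2r)$. By Lemma 2.1, $t^e\in \mathrm RT(k)$. We use the following sets.

| Type | $\Omega$ | Cardinality | $s$ | $d$ | $e$ |
|---|---|---|---|---|---|
| $G_2$ | short coroots | 6 | 2 | 1 | 3 |
| $D_4$, $F_4$ | short coroots | 24 | 2 | 1 | 6 |
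| $E_6$ | coroots | 72 | 2 | 1 | 12 |
| $E_6$ | minimal vectors of $Q^*$ | 54 | 4/3 | 3 | 18 |
| $E_7$ | coroots | 126 | 2 | 1 | 18 |
| $E_7$ | minimal vectors of $Q^*$ | 56 | 3/2 | 2 | 12 |
| $E_8$ | coroots | 240 | 2 | 1 | 30 |

Since $\gcd(12,18)=6$, the lemma follows. ∎

**Lemma 2.4.** *Let $G$ have type $E_8$. If $T$ is isotropic, or if $k$ satisfies (N), then $t^6\in \mathrm RT(k)$ for every $t\in T(k)$.*

*Proof.* Choose a separable extension $l/k$ of degree prime to $5$ over which the Galois group acts on $Q$ through a $5$-group. It suffices to prove that $T(l)=\mathrm RT(l)$. Indeed, taking norms then gives $t^{[l:k]}\in \mathrm RT(k)$, and we already know that $t^{30}\in \mathrm RT(k)$.

The Weyl group has order $2^{14}3^55^27$. A Sylow $5$-subgroup is therefore the group $\mathbb Z/5\times\mathbb Z/5$ inside the Weyl group of a subsystem $A_4+A_4$. The Galois action over $l$ is thus given by two characters with values in $\mathbb Z/5$. Let $L_1,L_2$ be the corresponding cyclic étale $l$-algebras, with norms $N_1,N_2$ and generating automorphisms $\sigma_1,\sigma_2$.

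Identify $A_4^*$ with $\mathbb Z^5/\mathbb Z\mathbf 1$, where $\mathbf 1=(1,1,1,1,1)$, and write $\Sigma$ for the sum of the coordinates. The $E_8$ lattice is
$$Q=\{(x,y)\in A_4^*\oplus A_4^*:\ \Sigma y\equiv2\Sigma x \bmod 5\}.$$
It is the quotient of $\{(x,y)\in\mathbb Z^5\oplus\mathbb Z^5:\Sigma y=2\Sigma x\}$ by $\mathbb Z(\mathbf1,2\cdot\mathbf1)$. This gives an exact sequence of tori
$$1\to\mathbb G_m\to\widetilde T\to T_l\to1,\qquad \widetilde T(l)=\{(x,y)\in L_1^\times\times L_2^\times:\ N_2(y)=N_1(x)^2\}.$$
By Hilbert 90, it suffices to prove that $\widetilde T(l)=\mathrm R\widetilde T(l)$.

Let $(x,y)\in\widetilde T(l)$ and put $L=L_1\otimes_lL_2$. Both $N_1(x)^2$ and $N_1(x)^5$ are norms from $L_2$, so $N_1(x)$ is one too. We claim that
$$N_1(x)=a^5N_{L/l}(z)\qquad\text{for some } a\in l^\times,\ z\in L^\times.$$
If $L$ is a field, then $T_l$ is anisotropic, so $k$ satisfies (N), which gives the claim. Otherwise $L$ is isomorphic to $L_1^5$ or $L_2^5$ as an $l$-algebra, and we can take $a=1$.

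By Hilbert 90, there are $u\in L_1^\times$ and $w\in L_2^\times$ such that
$$(x,y)=\Big(a\,N_{L/L_1}(z)\,\frac{\sigma_1(u)}{u},\ \ a^2N_{L/L_2}(z)^2\,\frac{\sigma_2(w)}{w}\Big).$$
As a function of $(a,z,u,w)$, the right side is a homomorphism from a quasi-trivial torus to $\widetilde T$. Hence $(x,y)\in \mathrm R\widetilde T(l)$. ∎

**Proposition 2.5.** *If $G$ is an admissible reductive $k$-group, then $\Gamma(k,G)$ is solvable.*

*Proof.* The map $\rho$ sends each $\Delta(k_i,G_i)$ into $\Delta(k,G)$, and $\rho(G^{\rm sc}(k))$ contains all commutators. So the derived subgroup of $\Gamma(k,G)$ lies in the image of $\prod_i\Gamma(k_i,G_i)$. Condition (N) passes to finite separable extensions. We may therefore assume that $G$ is simply connected and absolutely almost simple.

Lemma 2.2 treats the classical types other than $D_4$. In all the other types, $\Gamma(k,G)$ has exponent dividing $6$. This follows from Lemmas 1.3, 2.3 and 2.4, with one addition when $G$ is isotropic of type $E_8$. In that case, apply Lemma 1.4 to a nontrivial cocharacter, and then Lemma 1.3 to its centralizer $M$. Every class is then represented in a maximal torus of $M$, and such a torus is isotropic.

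Finally, every group of exponent dividing $6$ is solvable. Its finitely generated subgroups are finite, by M. Hall [H]. Finite groups of exponent dividing $6$ are solvable of bounded derived length, by Hall and Higman [HH]. ∎

**Lemma 2.6.** *The following fields satisfy (N):*

1. *fields of dimension at most $1$, real closed fields, and nonarchimedean local fields;*
2. *complete discretely valued fields whose residue field satisfies (N) and has characteristic different from $5$.*

*In particular, (N) holds for standard fields and for complete discretely valued fields with standard residue field.*

*Proof.* (1) In dimension at most $1$, norms are surjective. For real closed fields the condition is empty. For local fields, class field theory shows that the norm group of $L_1L_2$ is the intersection of those of $L_1$ and $L_2$.

(2) Principal units of $l$ are fifth powers. Let $b\in l^\times$ be a norm from both $L_1$ and $L_2$.

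Suppose that both extensions are unramified. After multiplication by a fifth power, $b$ is a unit. We apply (N) to its residue and lift the resulting expression.

Suppose instead that $L_2$ is ramified. Then $L_2=l(\pi^{1/5})$ for a uniformizer $\pi$, and its norm group is $\pi^{\mathbb Z}l^{\times5}$. If $b\notin l^{\times5}$, then $\pi$ is a norm from $L_1$. So $L_1$ is also ramified, and the same description of its norm group gives $L_1=L_2$. This is excluded, so $b\in l^{\times5}$.

For the last assertion, a complete discretely valued field with algebraically closed residue field has dimension at most $1$, by Lang's theorem. One with finite residue field is a local field. The other cases have residue characteristic $0$ and follow from (1) and (2). ∎

## 3. Main results

We begin with fields of type (F).

**Theorem 3.1.** *Let $k$ be an infinite field of type (F), and let $G$ be an admissible reductive $k$-group. Then $\Gamma(k,G)$ is finite.*

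*Proof.* Let $T_1,\dots,T_n$ represent the $G(k)$-conjugacy classes of maximal $k$-tori. Each $T_j(k)/\mathrm R$ is finite by (1). By Lemma 1.3, every element of $\Gamma(k,G)$ is conjugate to an element of the image of some $T_j(k)/\mathrm R$. We conclude by Proposition 2.5 and Lemma 1.1. ∎

**Corollary 3.2.** *Under the same hypotheses, $X(k)/\mathrm R$ is finite for every homogeneous space $X$ of $G$.*

*Proof.* There are finitely many $G(k)$-orbits in $X(k)$. Each meets at most $|G(k)/\mathrm R|$ classes. ∎

Now let $F$ be a complete discretely valued field, with ring of integers $\mathcal O$ and residue field $\kappa$ of type (F). Let $F^{\rm nr}$ be its maximal unramified extension, with ring of integers $\mathcal O^{\rm nr}$.

In positive residue characteristic, $F$ need not be of type (F), and a reductive $F$-group can have infinitely many conjugacy classes of maximal tori. We will show that finitely many of these tori suffice.

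**Lemma 3.3.** *For every $F$-torus $S$, the groups $H^1(F,S)$ and $S(F)/\mathrm R$ are finite.*

*Proof.* By (1), it suffices to treat $H^1$. The field $F^{\rm nr}$ has dimension at most $1$, so $H^1(F^{\rm nr},S)=0$. Hence $H^1(F,S)=H^1(\mathrm{Gal}_\kappa,S(F^{\rm nr}))$.

Let $\mathcal S^0$ be the identity component of the Néron model. We have an exact sequence
$$1\to\mathcal S^0(\mathcal O^{\rm nr})\to S(F^{\rm nr})\to\Phi\to0,$$
where $\Phi$ is finitely generated. The first cohomology group of the left term is $H^1(\kappa,\mathcal S^0_\kappa)$, by [SGA3, XXIV 8.1]. It is finite by Borel–Serre.

The group $H^1(\kappa,\Phi)$ is also finite. For the torsion subgroup of $\Phi$ this follows from condition (F), and for a lattice it holds over any field. ∎

**Reminder 3.4** (Bruhat–Tits [BT, §§5.1–5.2]). *Let $M$ be a reductive $F$-group whose maximal split torus $A$ is central. Since $\kappa$ is perfect, $M$ is quasi-split over $F^{\rm nr}$. Its parahoric model $\mathcal P$ is smooth and affine, with connected fibres. The subgroup $A(F)\mathcal P(\mathcal O)$ has finite index in $M(F)$. Moreover, $\mathcal P$ contains a closed torus whose generic fibre is a maximal $F^{\rm nr}$-split torus of $M$.*

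**Lemma 3.5.** *Keep this notation and assume that $\kappa$ is infinite. There are finitely many maximal $F$-tori $T_1,\dots,T_n$ of $M$ with the following property. For every $g\in\mathcal P(\mathcal O)$, there is $\delta\in\mathcal P(\mathcal O)\cap M(F)^\flat$ such that $g\delta$ is conjugate under $\mathcal P(\mathcal O)$ to an element of some $T_j(F)$.*

*Proof.* Put $P=\mathcal P_\kappa$, and let $H$ be its reductive quotient. The maps $\mathcal P(\mathcal O)\to P(\kappa)\to H(\kappa)$ are surjective. Every $\kappa$-torus of $P$ lifts to a closed torus of $\mathcal P$. The centralizer of such a lift is smooth, and its formation commutes with base change [SGA3, XI §§4–5].

*Choice of the tori.* Let $\overline S_1,\dots,\overline S_n$ represent the $P(\kappa)$-conjugacy classes of maximal $\kappa$-tori of $P$. Lift them to tori $\mathcal S_j\subset\mathcal P$, and let $\mathcal C_j$ be the centralizer of $\mathcal S_j$.

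The generic fibre of $\mathcal S_j$ splits over $F^{\rm nr}$. By Reminder 3.4 and a comparison of dimensions, it is a maximal $F^{\rm nr}$-split torus. Since $M$ is quasi-split over $F^{\rm nr}$, its centralizer $T_j=(\mathcal C_j)_F$ is a maximal torus.

*Choice of $\delta$.* We first show that the image $D$ of $\mathcal P(\mathcal O)\cap M(F)^\flat$ is Zariski dense in $H$.

Every maximal $\kappa$-torus of $H$ is the image of a torus of $P$, which lifts to a torus $\mathcal S\subset\mathcal P$. Choose a surjection $\mathcal E\to\mathcal S$ from a quasi-trivial $\mathcal O$-torus. The image of $\mathcal E(\mathcal O)$ lies in $M(F)^\flat$. Also, $\mathcal E(\mathcal O)$ surjects onto $\mathcal E(\kappa)$, which is dense in $\mathcal E_\kappa$. Thus the closure of $D$ contains every maximal $\kappa$-torus of $H$. As in Lemma 1.3, this closure is $H$.

An element $p\in P$ is regular if the eigenvalue $1$ of $\mathrm{Ad}(p)$ has minimal multiplicity. The unipotent radical acts trivially on the composition factors of $\mathrm{Lie}(P)$. So the set of regular elements is the preimage of a nonempty open subset of $H$. By the density of $D$, we can choose $\delta$ such that the reduction $p$ of $g\delta$ is regular.

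*Conjugation.* A regular element lies in a unique Cartan subgroup, namely the connected centralizer of its semisimple part [B, 12.2–12.3]. For $p$, this subgroup is defined over the perfect field $\kappa$. After conjugating by an element of $\mathcal P(\mathcal O)$, we may assume that it is $C=(\mathcal C_j)_\kappa$ for some $j$. Then $\mathrm{Ad}(p)-1$ is invertible on $\mathrm{Lie}(P)/\mathrm{Lie}(C)$.

Consider the morphism of smooth $\mathcal O$-schemes
$$\mathcal P\times\mathcal C_j\to\mathcal P,\qquad(x,z)\mapsto xzx^{-1}.$$
On the special fibre, its differential at $(1,p)$ is $(X,Z)\mapsto(\mathrm{Ad}(p)^{-1}-1)X+Z$. This is surjective, so the morphism is smooth at that point. By Hensel's lemma, $g\delta=xzx^{-1}$ with $x\in\mathcal P(\mathcal O)$ and $z\in\mathcal C_j(\mathcal O)\subset T_j(F)$. ∎

**Theorem 3.6.** *Let $G$ be an admissible reductive $F$-group. Then $\Gamma(F,G)$ is finite.*

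*Proof.* Suppose first that $\kappa$ is infinite. Let $A$ be a maximal split torus of $G$, and let $M$ be its centralizer. By Lemma 1.4, $M(F)$ surjects onto $\Gamma(F,G)$. The subgroup $A(F)$ maps to $1$. By Reminder 3.4, the image $\Gamma_0$ of $\mathcal P(\mathcal O)$ therefore has finite index in $\Gamma(F,G)$.

By Lemma 3.5, every element of $\Gamma_0$ is $\Gamma_0$-conjugate to an element of the image of some $T_j(F)$. These images are finite by Lemma 3.3. So $\Gamma_0$ has finitely many conjugacy classes. It is solvable by Proposition 2.5, and hence finite by Lemma 1.1.

Suppose now that $\kappa$ is finite, so that $F$ is a local field. Let $G_i$ be a factor of $G$, defined over $F_i$. We show that $\Gamma(F_i,G_i)=1$, using three classical theorems over local fields.

- If $G_i$ is isotropic, then $G_i(F_i)$ is generated by the points of unipotent radicals of parabolic subgroups (Platonov; see [PR]). These lie in $G_i(F_i)^\flat$, by the proof of Lemma 1.4.
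- If $G_i$ is anisotropic, then $G_i=\mathrm{SL}_1(D)$ for a division algebra $D$ (Kneser, Bruhat–Tits). Moreover $\mathrm{SL}_1(D)=[D^\times,D^\times]$ (Nakayama–Matsushima). Every point of a maximal torus of $\mathrm{PGL}_1(D)$ lifts to a quasi-trivial torus. So Lemma 1.3 gives $G_i^{\rm ad}(F_i)^\flat=G_i^{\rm ad}(F_i)$, and all commutators of $D^\times$ lie in $\Delta(F_i,G_i)$.

Thus $\rho(G^{\rm sc}(F))\subset\Delta(F,G)$. Choose a maximal torus $T\subset G$. The multiplication map $G^{\rm sc}\rtimes T\to G$ is surjective, and its kernel is isomorphic to the torus $\rho^{-1}(T)$. By Lemma 3.3, the subgroup $\rho(G^{\rm sc}(F))\,T(F)$ has finite index in $G(F)$, and $T(F)$ has finite image in $\Gamma(F,G)$. The theorem follows. ∎

*Proof of Theorem 0.3.* There is nothing to prove if $k$ is finite. Otherwise $G(k)/\mathrm R$ is a quotient of $\Gamma(k,G)$, which is finite by Theorem 3.1 or Theorem 3.6. ∎

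*Proof of Theorem 0.4.* (1) This follows from Proposition 1.5 and Theorem 3.6.

(2) Let $\mathcal G'$ be any smooth affine model of $G$. Since $\mathcal G'(\widehat R)$ is open in $G(\widehat K)$, its class set satisfies
$$\mathcal G'(\widehat R)\backslash G(\widehat K)/G(K)=\mathcal G'(\widehat R)\backslash G(\widehat K)/\overline{G(K)}.$$
This set is finite by (1).

Now consider the map from the kernel of $(*)$ to $H^1(\widehat R,\mathcal G)$. By Hensel's lemma, the target injects into $\prod_{\mathfrak m}H^1(R/\mathfrak m,\mathcal G)$, which is finite by Borel–Serre.

By patching [Z, Théorème 1.9 and Lemme 1.13], the fibre through the class of a torsor $\mathfrak X$ is in bijection with the class set of the twisted group $\mathcal G^{\mathfrak X}$. Since $\mathfrak X_K$ is trivial, $\mathcal G^{\mathfrak X}$ is again a smooth affine model of $G$. So every fibre is finite, and the kernel of $(*)$ is finite.

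(3) The fibre of $(*)$ through an arbitrary torsor $\mathfrak X$ is in bijection with the kernel of $(*)$ for $\mathcal G^{\mathfrak X}$ [Z, Lemme 1.12]. Under either hypothesis, every form of $G$ is admissible over each $\widehat K_{\mathfrak m}$; in the second case we use Lemma 2.6. So (2) applies. ∎

**Remark 3.7.** For an anisotropic group of type $E_8$ over an arbitrary field of type (F), the proofs still show that $G(k)/\mathrm R$ has exponent dividing $30$ and finitely many conjugacy classes. Condition (N) serves only to exclude elements of order $5$. We do not know whether it is needed.
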